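\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal operators without transversality]{Boundedness of maximal operators associated to analytic submanifolds without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal averages over the dilates of a real-analytic submanifold of $\R^d$, near a point whose tangent space passes through the origin. We prove $L^p$-boundedness in a range which depends only on the codimension, however degenerate the submanifold may be. The range is $p>2$ for hypersurfaces, $p>3$ in codimension two, $p>4$ in codimension three, and $p>2\nu-2$ in codimension $\nu\ge4$. The first three are sharp. For surfaces through the origin of $\R^3$ this is a theorem of E.~Zimmermann. The result follows from a general criterion, which also covers mixed homogeneous hypersurfaces through the origin in all dimensions.
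\end{abstract}
\maketitle

\section{Introduction}

The spherical maximal theorem of E.M.~Stein \cite{St} and J.~Bourgain \cite{Bo} raised the question for which $p$ the operator
\begin{equation}\label{defM}
Mg(x)=\sup_{t>0}\Bigl|\int_S g(x-ty)\,\psi(y)\,d\sigma(y)\Bigr|
\end{equation}
is bounded on $L^p(\R^d)$. Here $S$ is a smooth submanifold with surface measure $d\sigma$, and $0\le\psi\in C_0^\infty(S)$. For a hypersurface with one non-vanishing principal curvature at each point, C.D.~Sogge \cite{So} proved boundedness for $p>2$. Points at which all curvatures vanish can force $p$ to be arbitrarily large, already for plane curves (A.~Iosevich \cite{Io}). More precisely, A.~Iosevich and E.~Sawyer \cite{IS} showed that $L^p$-boundedness requires $\dist(\cdot,H)^{-1/p}$ to be integrable with respect to $\psi\,d\sigma$, for every hyperplane $H$ \emph{which misses the origin}.

I.A.~Ikromov, M.~Kempe and D.~M\"uller \cite{IKM1} considered graphs of $c+f$ in $\R^3$, with $f$ mixed homogeneous of height $h\ge2$. They obtained the range $p>h$, and proved it sharp when $c\neq0$. In \cite{IKM2} they extended the range $p>\max\{h,2\}$ to all surfaces of finite type in $\R^3$ which are \emph{transversal}, meaning that no tangent plane passes through the origin. The same hypothesis is made in the work on $h<2$ in \cite{BDIM,BIM}. For results in higher dimensions see \cite{Gr,Oh}.

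Without transversality the height is no longer the relevant quantity. E.~Zimmermann \cite{Zi} proved that for every analytic surface through the origin of $\R^3$, the condition $p>2$ suffices if $\psi$ is supported near the origin. Mixed homogeneous surfaces through the origin of $\R^3$ have recently been studied in detail in \cite{BLMW,LW}. We know of no analogue of Zimmermann's theorem for $d\ge4$.

In higher codimension the basic case is that of a nondegenerate curve in $\R^d$, where the sharp range is $p>d$. This is due to \cite{KLO,BGHS} for $d=3$, to \cite{GMO} for $d=4$, and to \cite{GOS} for $d\geq5$.

We shall see that Zimmermann's phenomenon occurs in every dimension and codimension, and at every non-transversal point. Let $S$ have dimension $k$, $1\le k<d$, and put
\[
m:=d-k+1,\qquad p_m:=\max\{m,\,2m-4\}.
\]
Thus $m$ is the codimension plus one, and $p_m=m$ for $m=2,3,4$.

\begin{thm}\label{main}
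Let $S\subset\R^d$ be real-analytic, and let $x^0\in S$ be a point with $0\in x^0+T_{x^0}S$. Then $x^0$ has a neighbourhood $U$ such that $M$ is bounded on $L^p(\R^d)$ for all $p>p_m$, whenever $\supp\psi\subset U$.

For all $d$ and $k$ there are such $S$ and $x^0$ for which $M$ is unbounded for $p\le m$ whenever $\psi(x^0)\ne0$. So the range is sharp in codimensions one, two and three.
\end{thm}

No assumption is made on the curvature or the type of $S$. The theorem is a case of a criterion which compares the position vector with the derivatives of a local parametrization $\Gamma$ of $S$. For $\xi\in\R^d$ set
\[
|\xi|_{\Gamma,u}:=\Bigl(\sum_{1\le|\alpha|\le m}|\xi\cdot\partial^\alpha\Gamma(u)|^2\Bigr)^{1/2},
\]
and let $\Theta(u)\in[1,\infty]$ be the smallest constant $\ge 1$ such that
\begin{equation}\label{theta}
|\xi\cdot\Gamma(u)|\le\Theta(u)\,|\xi|_{\Gamma,u}\qquad\text{for all }\xi\in\R^d.
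\end{equation}
Up to locally bounded factors, $\Theta$ is independent of the parametrization. For a hypersurface with second fundamental form $\mathrm{II}$,
\[
\Theta(x)\sim 1+\frac{\dist(0,\,x+T_xS)}{|\mathrm{II}_x|},
\]
with the convention $0/0=0$. A hypersurface is of \emph{finite type} if each tangent hyperplane has finite order of contact with it at the point of tangency.

\begin{thm}\label{crit}
Assume that $S$ is real-analytic, or that it is a smooth hypersurface of finite type. If $\tau>0$ and $\Theta^{1/\tau}$ is integrable in a neighbourhood of $\supp\psi$, then $M$ is bounded on $L^p(\R^d)$ for $p>\max\{m+\tau,\,p_m\}$.
\end{thm}

Given weights $\kappa_1,\dots,\kappa_{d-1}>0$, we call $f$ \emph{mixed homogeneous} if $f(\delta_ru)=rf(u)$ for $r>0$, where $\delta_ru=(r^{\kappa_1}u_1,\dots,r^{\kappa_{d-1}}u_{d-1})$. We write $p(x^0)$ for the infimum of all $p$ such that $M$ is bounded on $L^p$ for every $\psi$ supported sufficiently near $x^0$.

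\begin{cor}\label{cor}
Let $d\ge2$.
\begin{itemize}
\item[(i)] Let $f\in C^\infty(\R^{d-1}\setminus\{0\})$ be mixed homogeneous, and assume that its graph $S$ is of finite type. Then $M$ is bounded on $L^p(\R^d)$ for all $p>2$, for every $\psi\in C_0^\infty(\R^d)$.
\item[(ii)] Let $S$ be an analytic hypersurface whose tangent hyperplane $H$ at $x^0$ misses the origin. Let $h$ be the infimum of all $q>0$ for which $\dist(\cdot,H)^{-1/q}$ is integrable on $S$ near $x^0$. Then $h\le p(x^0)\le h+2$.
\end{itemize}
\end{cor}

{\bf Remarks.} a) Part (i) treats the case $c=0$ of \cite{IKM1}, in every dimension and under a weaker hypothesis than theirs on the Hessian. The height plays no role in it. For hypersurfaces with order of contact at most $l$, every $\tau>l-2$ is admissible in Theorem \ref{crit}. This gives the range $p>l$ found in \cite{So} for $l=2$ and in \cite{Io} for $d=2$. For analytic surfaces in $\R^3$, Theorem \ref{main} covers exactly the points excluded in \cite{IKM2}.

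b) We rescale small pieces of $S$, and pay $T^{1/p}$ for a piece which lands at distance $T$ from the origin. This device goes back to \cite{Io,IKM2}. Wronskians are used to decompose degenerate curves in \cite{DW}. The analytic input is the local smoothing estimate for curves; for hypersurfaces, the one of \cite{MSS} is enough. The new ingredient is Lemma \ref{valuative}, which says that $\Theta$ is bounded near a non-transversal point. Given this, a decomposition into balls suffices, and no resolution of singularities is needed.

c) Our results do not settle the whole boundedness problem. For $m\ge5$ we do not reach the exponent $m$, which we expect to be the right one; the loss comes only from the local smoothing estimate. At transversal points, Corollary \ref{cor} locates $p(x^0)$ only up to an additive constant. We say nothing about $p\le2$.
\medskip

In Section \ref{reduction} we reduce the theorems to an estimate for normalized pieces of $S$. The facts on germs needed for this are proved in Section \ref{auxiliary}, and the estimate itself in Section \ref{estimates}. Section \ref{sharpness} contains the necessary conditions.

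\section{Preliminary reductions}\label{reduction}

We shall use two invariances. First, the maximal operators associated to $\Gamma$ and to $A\Gamma$ have the same $L^p$-norm if $A$ is linear and invertible. Second, if $\Gamma$ takes its values in a linear subspace $E$, then by Fubini's theorem it suffices to bound the operator on $L^p(E)$.

After a partition of unity and a rotation, $S$ is parametrized by
\[
\Gamma(u)=(u,\phi(u)),\qquad \phi=(\phi_1,\dots,\phi_{m-1}),
\]
for $u$ near some $u_0\in\R^k$. For hypersurfaces we have $\Gamma=\sum_iu_i\partial_i\Gamma+(\phi-u\cdot\nabla\phi)e_d$ and $\partial_i\partial_j\Gamma=(\partial_i\partial_j\phi)e_d$. These identities, and \eqref{theta} for a normal vector $\xi$, give
\begin{equation}\label{thetahyp}
\Theta\sim1+\frac{|\phi-u\cdot\nabla\phi|}{|D^2\phi|}.
\end{equation}

Let the small ball $\Omega$ about $u_0$ and the function $\rho$ be as in Proposition \ref{whitney}, and let $\eps_1$ be as in Theorem \ref{piece}. We may assume that $\psi\circ\Gamma$ is supported in the concentric ball $\frac12\Omega$. We claim that
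\begin{equation}\label{basic}
\|M\|_{L^p\to L^p}\le C\int_\Omega\bigl(\Theta\,\rho^{-m}\bigr)^{\theta}\,du
\qquad\text{for }p>p_m,\quad \tfrac1p<\theta<1 .
\end{equation}

By Besicovitch's covering lemma, the set $\{u\in\frac12\Omega:\rho(u)>0\}$, which has full measure in $\frac12\Omega$, is covered by boundedly overlapping balls $B_i=B(u_i,\eps_1\rho_i)\subset\Omega$, where $\rho_i=\rho(u_i)$. With $G_i(w):=\Gamma(u_i+\rho_iw)$ we get
\[
Mg(x)\le C\sum_i\rho_i^k\,\sup_{t>0}\int_{|w|\le\eps_1}|g(x-tG_i(w))|\,dw .
\]
If $u=u_i+\rho_iw\in B_i$, then
\[
|\xi\cdot G_i(w)|\le\Theta(u)\,|\xi|_{\Gamma,u}\le\Theta(u)\,\rho_i^{-m}\,|\xi|_{G_i,w},
\]
because $\rho_i\le1$. By Theorem \ref{piece}, the $i$-th term therefore has operator norm at most
\[
C\rho_i^k\,\inf_{u\in B_i}\bigl(\Theta(u)\rho_i^{-m}\bigr)^\theta\le C\int_{B_i}\bigl(\Theta\rho^{-m}\bigr)^\theta\,du .
\]
Here we used that $\rho\le C\rho_i$ on $B_i$. Summation over $i$ gives \eqref{basic}.

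\begin{proof}[Proof of Theorem \ref{crit}]
Choose $\theta$ with $1/p<\theta<1/(m+\tau)$. By H\"older's inequality, the integral in \eqref{basic} is at most
\[
\Bigl(\int_\Omega\Theta^{1/\tau}\Bigr)^{\tau\theta}\Bigl(\int_\Omega\rho^{-m\theta/(1-\tau\theta)}\Bigr)^{1-\tau\theta}.
\]
Since $m\theta/(1-\tau\theta)<1$, this is finite by Proposition \ref{whitney}.
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{main}]
By Lemma \ref{valuative}, $\Theta$ is bounded near $x^0$. Hence Theorem \ref{crit} applies with every $\tau>0$.
\end{proof}

\begin{proof}[Proof of the bounds in Corollary \ref{cor}]
(i) Euler's identity $f=\sum_i\kappa_iu_i\partial_if$ and its derivatives, $(1-\kappa_i)\partial_if=\sum_j\kappa_ju_j\partial_i\partial_jf$, yield
\[
f-u\cdot\nabla f=\sum_i(\kappa_i-1)u_i\partial_if=-\sum_{i,j}\kappa_ju_iu_j\,\partial_i\partial_jf .
\]
By \eqref{thetahyp}, $\Theta$ is locally bounded on $S$. Fix a compact annulus $D$ whose dilates $\delta_{2^{-j}}D$, $j\in\mathbb Z$, cover $\R^{d-1}\setminus\{0\}$. By Theorem \ref{crit}, the maximal operator of the graph over $D$ is bounded for $p>2$.

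The graph over $\delta_{2^{-j}}D$ is a linear image of the graph over $D$. The corresponding density of $d\sigma$, pulled back to $D$, is at most
\[
C\,2^{-j|\kappa|}\Bigl(1+\max_i2^{-j(1-\kappa_i)}\Bigr),\qquad|\kappa|:=\sum_i\kappa_i .
\]
This is summable over the $j\geq j_0$ which contribute to $M$.

(ii) We may assume $\nabla\phi(u_0)=0$, so that $\dist(\Gamma(u),H)=|\phi(u)-\phi(u_0)|$. By \L ojasiewicz's gradient inequality \cite{Lo}, an analytic function $F$ vanishing at $u_0$ satisfies $|F|\le C|\nabla F|$ near $u_0$. Applying this to $\phi-\phi(u_0)$ and to each $\partial_i\phi$, we get $|\phi-\phi(u_0)|\le C|D^2\phi|$. So $\Theta\le C\dist(\cdot,H)^{-1}$ near $x^0$, and Theorem \ref{crit} applies with every $\tau>h$.
\end{proof}

\section{Auxiliary results on germs of submanifolds}\label{auxiliary}

For hypersurfaces, the first lemma follows from the gradient inequality applied to $\phi-u\cdot\nabla\phi$, whose gradient is $-D^2\phi\,u$. In general, each normal direction costs one more derivative.

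\begin{lemma}\label{valuative}
Let $\Gamma=(u,\phi(u))$ be analytic near $u_0$, and assume that $\Gamma(u_0)$ lies in the span of $\partial_1\Gamma(u_0),\dots,\partial_k\Gamma(u_0)$. Then $\Theta$ is bounded near $u_0$.
\end{lemma}

\begin{proof}
Suppose not. Then the semianalytic set
\[
\bigl\{(u,\xi,\eps):\ |\xi|=1,\ \eps>0,\ |\xi|_{\Gamma,u}^2<\eps^2\,|\xi\cdot\Gamma(u)|^2\bigr\}
\]
has a point $(u_0,\xi_0,0)$ in its closure. By the curve selection lemma \cite{Lo}, there is an analytic arc $(u(s),\xi(s),\eps(s))$ which starts at this point and lies in the set for small $s>0$.

Let $\mathcal O$ be the ring of convergent power series in $s$, and $\mathfrak m$ its maximal ideal. The operator $D:=s\,\frac d{ds}$ maps $\mathcal O$ into $\mathfrak m$. For an $\R^d$-valued meromorphic germ $\zeta$, put
\[
\zeta_\alpha(s):=\zeta(s)\cdot(\partial^\alpha\Gamma)(u(s)).
\]
We say that $\zeta$ has property $(P_j)$ if $\zeta_0$ is a unit of $\mathcal O$ and $\zeta_\alpha\in\mathfrak m$ for $1\le|\alpha|\le j$. The germ $\xi(s)/\bigl(\xi(s)\cdot\Gamma(u(s))\bigr)$ has property $(P_m)$.

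By the chain rule,
\[
(D\zeta)_\alpha=D(\zeta_\alpha)-\sum_{i=1}^k(Du_i)\,\zeta_{\alpha+e_i}.
\]
So if $\zeta$ has $(P_j)$ with $j\ge2$, then $(D\zeta)_\alpha\in\mathfrak m$ for $0\le|\alpha|\le j-1$. Consequently $(D-b)\zeta$ has $(P_{j-1})$, for every unit $b\in\mathcal O$.

Write $\zeta=(\zeta',\zeta'')\in\R^k\times\R^{m-1}$, and suppose that a component $z$ of $\zeta''$ has a pole. Then $b:=Dz/z$ is a unit, since $-b(0)$ is the order of the pole. In $(D-b)\zeta$ this component is identically zero, and components which were identically zero remain so. After at most $m-1$ such steps we therefore reach a germ $\zeta$ with property $(P_1)$ for which $\zeta''$ has no pole.

Since $\zeta_{e_i}=\zeta'_i+\zeta''\cdot(\partial_i\phi)(u(s))$ lies in $\mathfrak m$, the part $\zeta'$ has no pole either. So we may evaluate at $s=0$. Property $(P_1)$ says that $\zeta(0)$ is orthogonal to every $\partial_i\Gamma(u_0)$, but not to $\Gamma(u_0)$. This contradicts the hypothesis.
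\end{proof}

We shall use the following elementary fact twice. Every non-empty open subset of the unit sphere contains finitely many vectors $v$ such that, for each $j$ up to a given bound, the operators $\partial_v^j$ span all homogeneous differential operators of order $j$ with constant coefficients.

Let $W$ be smooth near $u_0$, and let it vanish at $u_0$ to the finite order $l\ge0$. Put $r_W(u):=0$ if $W(u)=0$, and otherwise
\[
r_W(u):=\min\Bigl\{1,\ \min_{1\le|\alpha|\le l}\bigl(|W(u)|/|\partial^\alpha W(u)|\bigr)^{1/|\alpha|}\Bigr\}.
\]

\begin{lemma}\label{scale}
On every sufficiently small ball $\Omega'$ about $u_0$ the following holds.
\begin{itemize}
\item[(i)] $r_W^{|\alpha|}\,|\partial^\alpha W|\le C_\alpha|W|$ for every $\alpha$.
\item[(ii)] There is $\eps>0$ such that $r_W(u')\sim r_W(u)$ whenever $u,u'\in\Omega'$ and $|u'-u|\le\eps\, r_W(u)$.
\item[(iii)] $r_W^{-\beta}$ is integrable for every $\beta<1$.
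\end{itemize}
\end{lemma}

\begin{proof}
The case $l=0$ is trivial, so let $l\geq1$. Choose finitely many unit vectors $v$ with $\partial_v^lW(u_0)\ne0$ which have the spanning property up to order $l$. Take $\Omega'$ so small that $|\partial_v^lW|\ge c>0$ on $\Omega'$ for all these $v$. Then $r_W^l\le C|W|$. This gives (i) for $|\alpha|>l$, and for $|\alpha|\le l$ it holds by definition.

Let $r=r_W(u)>0$ and $|u'-u|\le\eps r$. Taylor's formula and $r^l\le C|W(u)|$ give
\[
|\partial^\alpha W(u')-\partial^\alpha W(u)|\le C\eps\,|W(u)|\,r^{-|\alpha|},\qquad|\alpha|\le l .
\]
For small $\eps$ it follows that $|W(u')|\sim|W(u)|$ and $r_W(u')\gtrsim r$. If $r<1$, then $|\partial^\alpha W(u)|=|W(u)|r^{-|\alpha|}$ for some $\alpha\ne0$, and hence $r_W(u')\lesssim r$ as well. This proves (ii).

The zero set of $W$ is a null set. If $0<r_W(u)\le s<1$, then $|\partial_v^jW(u)|\gtrsim s^{-j}|W(u)|$ for some $v$ and some $1\le j\le l$. Hence
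\begin{equation}\label{logder}
|\partial_v^{i+1}W(u)|\gtrsim s^{-1}|\partial_v^iW(u)|
\end{equation}
for some $0\le i<l$. Let $F$ be the restriction of $\partial_v^iW$ to a chord of $\Omega'$ parallel to $v$. Since $|F^{(l-i)}|\ge c$, the set where $|F|\le s^l$ has length $O(s)$. By Rolle's theorem, the chord splits into at most $2l+1$ intervals on which $|F|$ is monotone. Therefore
\[
\int_{|F|>s^l}|F'/F|\le C\log(2/s).
\]
So \eqref{logder} holds only on a subset of the chord of length $O(s\log(2/s))$. By Fubini's theorem, $|\{r_W\le s\}|\le Cs\log(2/s)$, which implies (iii).
\end{proof}

\begin{prop}\label{whitney}
Let $\Gamma=(u,\phi(u))$ be analytic, or let it parametrize a smooth hypersurface of finite type. There are a finite set $V$ of unit vectors in $\R^k$, integers $1\le n_v\le m$, and, for each sufficiently small ball $\Omega$ about $u_0$, a function $\rho\colon\Omega\to[0,1]$ not exceeding a quarter of the radius of $\Omega$, with the following properties.
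\begin{itemize}
\item[(a)] For $1\le j\le m+1$, the operators $\partial_v^j$, $v\in V$, span the homogeneous differential operators of order $j$ with constant coefficients.
\item[(b)] $\rho^{-\beta}$ is integrable on $\Omega$ for $\beta<1$. Moreover, $\rho(u')\le C\rho(u)$ if $u,u'\in\Omega$ and $|u'-u|\le\rho(u)$.
\item[(c)] If $\rho(u)>0$, then $G(w):=\Gamma(u+\rho(u)w)$ satisfies
\begin{equation}\label{ode}
\partial_v^{n_v+1}G=\sum_{j=1}^{n_v}a_{v,j}\,\partial_v^jG\qquad\text{for }|w|\le4,\ v\in V,
\end{equation}
and $\partial_vG,\dots,\partial_v^{n_v}G$ are linearly independent at each point. The scalar functions $a_{v,j}$ are bounded in $C^\infty$, uniformly in $u$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $V$ satisfying (a). In the non-analytic case, require in addition that $\partial_v^l\phi(u_0)\ne0$ for $v\in V$, where $l\ge2$ is the order of contact at $u_0$.

Fix $v\in V$, and let $\Wr$ denote the Wronskian with respect to $\partial_v$. Starting from $z_1:=1$, add functions $z_2,z_3,\dots$ from among $\partial_v\phi_1,\dots,\partial_v\phi_{m-1}$, as long as this is possible with
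\[
W_i:=\Wr(z_1,\dots,z_i)
\]
not vanishing identically near $u_0$. The process stops at some $n=n_v\le m$. Each $W_i$ vanishes at $u_0$ to finite order. This is clear in the analytic case, and in the other case $n=2$, $W_1=1$ and $W_2=\partial_v^2\phi$. By construction, $\Wr(z_1,\dots,z_n,y)\equiv0$ near $u_0$ for every component $y$ of $\partial_v\Gamma=(v,\partial_v\phi)$.

Where no $W_i$ vanishes, we have the classical factorization
\begin{equation}\label{frob}
\frac{\Wr(z_1,\dots,z_n,y)}{W_n}=(\partial_v-b_n)\cdots(\partial_v-b_1)\,y,\qquad b_i:=\partial_v\log\Bigl|\frac{W_i}{W_{i-1}}\Bigr|,
\end{equation}
with $W_0:=1$. It follows by induction on $n$, because both sides are monic operators of order $n$ which annihilate $z_1,\dots,z_n$.

Apply Lemma \ref{scale}, on the concentric double of $\Omega$, to the finitely many functions $W_i$ arising from all $v\in V$. Put $\rho:=\eps'\min r_{W_i}$, with $\eps'>0$ small. Then (b) follows from (ii) and (iii). By (i) and (ii), the $W_i$ do not vanish on the closed ball $B(u,4\rho(u))$, and there
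\[
|\partial^\alpha b_i|\le C_\alpha\,\rho(u)^{-1-|\alpha|}.
\]
The operator \eqref{frob} annihilates $\partial_v\Gamma$. After rescaling by $\rho(u)$ and expanding the product, this is \eqref{ode}, with the stated bounds. The linear independence holds because $W_n\ne0$.
\end{proof}

\section{Estimates for the normalized pieces}\label{estimates}

In this section $V$ and the $n_v$ are fixed as in Proposition \ref{whitney}, and $G$ is any map with the properties in (c). Constants may depend on the bounds for the $a_{v,j}$, but not otherwise on $G$.

\begin{thm}\label{piece}
There is $\eps_1\in(0,\frac12]$ with the following property. Assume that $T\ge1$, and that for some $|w_1|\le1$
\begin{equation}\label{position}
|\xi\cdot G(w_1)|\le T\,|\xi|_{G,w_1}\qquad\text{for all }\xi\in\R^d.
\end{equation}
Then, for $p>p_m$ and $1/p<\theta<1$,
\[
\Bigl\|\,\sup_{t>0}\int_{|w|\le\eps_1}|g(\cdot-tG(w))|\,dw\,\Bigr\|_p\le C\,T^\theta\,\|g\|_p .
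\]
\end{thm}

The proof rests on local smoothing for curves. A smooth curve $\gamma\colon I\to\R^n$ is \emph{nondegenerate} if $\det(\gamma',\dots,\gamma^{(n)})$ has no zeros. For $a\in C_0^\infty(I)$ and $\lambda>0$, let $N(\gamma,a,\lambda)$ be the best constant in
\[
\Bigl\|\int g(x-t\gamma(s))\,a(s)\,ds\Bigr\|_{L^p(\R^n\times[1,2])}\le N(\gamma,a,\lambda)\,\|g\|_{p},
\]
for Schwartz functions $g$ with $\supp\hat g\subset\{|\xi|\ge\lambda\}$. We quote the following result.

\begin{thmA}
Let $p>\max\{n,2n-4\}$. There is $\sigma=\sigma(n,p)>1/p$ such that, for every smooth nondegenerate curve $\gamma$ in $\R^n$ and every $a\in C_0^\infty(I)$,
\[
N(\gamma,a,\lambda)\le C_{\gamma,a}\,\lambda^{-\sigma}\qquad\text{for }\lambda\ge1 .
\]
\end{thmA}

For $n=1$ this is integration by parts. It is due to \cite{MSS} for $n=2$ and to \cite{BGHS} for $n=3$. In general it follows from the sharp local smoothing theorem of \cite{GMO}, which allows any $\sigma<\min\{\frac1n,\frac1n(\frac12+\frac2p),\frac2p\}$.

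We need uniform constants. They can be deduced from the statement itself.

\begin{lemma}\label{uniform}
Let $p,\sigma$ be as in Theorem A, and let $0<\sigma_1<\sigma$. Let $\gamma$ range over a bounded subset of $C^\infty([-2,2],\R^n)$ on which $|\det(\gamma',\dots,\gamma^{(n)})|\ge c>0$. Let $a$ range over a bounded set of smooth functions supported in $[-1,1]$. Then $N(\gamma,a,\lambda)\le C\lambda^{-\sigma_1}$ for all $\lambda>0$, with $C$ independent of $\gamma$ and $a$.
\end{lemma}

\begin{proof}
The quantity $N$ is a seminorm in $a$, bounded by $\|a\|_1$. It does not change if a constant vector is added to $\gamma$. For invertible $B$, a change of variables gives
\begin{equation}\label{linear}
N(B\gamma,a,\lambda)\le N(\gamma,a,\lambda/\|B^{-1}\|).
\end{equation}

Suppose that the lemma fails. Put $\eta_j:=4^{-j}$ and $r_j:=\eta_j^{\,j}$. Since $N$ is bounded, there are $\gamma_j$ and $a_j$ in our families, and $\lambda_j\ge r_j^{-j}$, with
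\[
N(\gamma_j,a_j,\lambda_j)\ge\lambda_j^{-\sigma_1}.
\]
We shall glue short arcs of the $\gamma_j$ into a single curve which violates Theorem A.

Split $a_j$ by a smooth partition of unity into $O((r_j\eta_j)^{-1})$ pieces, supported in intervals of radius $r_j\eta_j$. One of these pieces, centred at $s_j$ say, has $N\gtrsim r_j\eta_j\lambda_j^{-\sigma_1}$. Let $\gamma_0(s):=(s,s^2/2!,\dots,s^n/n!)$, and let $B_j$ be the matrix with columns $r_j^{\,i}\gamma_j^{(i)}(s_j)$, $1\le i\le n$. Then $\|B_j^{-1}\|\lesssim r_j^{-n}$, and Taylor's formula gives
\[
\gamma_j(s_j+r_js)=\gamma_j(s_j)+B_j\bigl(\gamma_0(s)+R_j(s)\bigr),\qquad\|R_j\|_{C^l[-1,1]}\le C_l\,r_j .
\]
In the new variable $s$, the chosen piece of $a_j$ is supported in $|s|\le\eta_j$ and has $C^l$-norm $O(\eta_j^{-l})$.

We have $\gamma_0(s+2^{-j})=\gamma_0(2^{-j})+U_j\gamma_0(s)$, where the matrices $U_j$ and $U_j^{-1}$ are uniformly bounded. Fix $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and define
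\[
\gamma^*(s):=\gamma_0(s)+\sum_{j\ge j_0}\chi\Bigl(\frac{s-2^{-j}}{\eta_j}\Bigr)\,U_jR_j(s-2^{-j}).
\]
The $j$-th term has $C^l$-norm $O(\eta_j^{\,j-l})$. So if $j_0$ is large, the terms have disjoint supports, and $\gamma^*$ is a smooth nondegenerate curve. For $|s|\le\eta_j$,
\[
\gamma^*(s+2^{-j})=\gamma_0(2^{-j})+U_j\bigl(\gamma_0(s)+R_j(s)\bigr).
\]
By \eqref{linear}, there are therefore amplitudes $a_j^*$, supported in $[-1,1]$ and with $\|a_j^*\|_{C^l}\le C_l\eta_j^{-l}$, such that
\begin{equation}\label{glued}
N(\gamma^*,a_j^*,c\,r_j^n\lambda_j)\gtrsim\eta_j\,\lambda_j^{-\sigma_1}.
\end{equation}

On the other hand, consider the continuous seminorms $a\mapsto\lambda^\sigma N(\gamma^*,a,\lambda)$, $\lambda\ge1$, on the Fr\'echet space of smooth functions supported in $[-1,1]$. By Theorem A they are pointwise bounded. By the uniform boundedness principle, they are all dominated by $C\|a\|_{C^L}$ for some $L$. Together with \eqref{glued}, this gives
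\[
\lambda_j^{\sigma-\sigma_1}\lesssim\eta_j^{-L-1}r_j^{-n\sigma}.
\]
For large $j$ this contradicts $\lambda_j\ge r_j^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{piece}]
{\it Step 1: Normalization.} Differentiating \eqref{ode}, we see that every $\partial_v^jG$, $j\geq1$, is a combination of $\partial_vG,\dots,\partial_v^{n_v}G$ with bounded coefficients. By (a), every derivative of $G$ of order $m+1$ is then a combination, with bounded coefficients, of those of orders $1,\dots,m$. Hence
\[
\bigl|\nabla_w|\xi|_{G,w}^2\bigr|\le C\,|\xi|_{G,w}^2 ,
\]
and Gronwall's lemma gives $|\xi|_{G,w}\sim|\xi|_{G,0}$ for $|w|\le4$. With \eqref{position} it follows that
\[
|\xi\cdot G(w)|\le CT\,|\xi|_{G,0}\qquad\text{for }|w|\le4 .
\]
In particular, $G$ takes its values in the span of the vectors $\partial^\alpha G(0)$, $1\le|\alpha|\le m$.

By the two invariances of Section \ref{reduction}, we may assume that this span is the whole space, which we still denote by $\R^d$ (the number $m$ is kept), and that $|\xi|_{G,0}=|\xi|$. Then $|G|\le CT$. The derivatives of $G$ of orders $1,\dots,m+1$ are bounded, and so is each $\partial_v^jG$, $j\ge1$.

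By (a) and the first sentence of this step, there is $c_0>0$ such that for each unit vector $\xi_0$ some $v\in V$ satisfies $\max_{1\le j\le n_v}|\xi_0\cdot\partial_v^jG(0)|\ge2c_0$. We choose $\eps_1$ so small that, for this $v$,
\begin{equation}\label{sector}
\max_{1\le j\le n_v}|\xi\cdot\partial_v^jG(w)|\ge c_0|\xi|\qquad\text{if }|w|\le2\eps_1,\ \Bigl|\frac\xi{|\xi|}-\xi_0\Bigr|\le2\eps_1 .
\end{equation}

{\it Step 2: Local smoothing.} Let $b$ be supported in $|w|\le2\eps_1$, with $|\partial_v^jb|\le C_j$ for all $v\in V$ and $j\geq0$. Put
\[
A_t^bg(x):=\int g(x-tG(w))\,b(w)\,dw .
\]
We claim that there is $\sigma_1>1/p$ such that, whenever $\hat g$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$ with $\lambda\geq1$,
\begin{equation}\label{LS}
\|A_t^bg\|_{L^p(\R^d\times[1,2])}\le C\lambda^{-\sigma_1}\|g\|_p .
\end{equation}

After a smooth angular decomposition into boundedly many pieces, we may assume that \eqref{sector} holds on $\supp\hat g$ with a single $v$. Put $n=n_v$, and write $w=w'+sv$ with $w'\perp v$. By Minkowski's inequality it suffices to estimate the integral over $s$, for each fixed $w'$ with $|w'|\le2\eps_1$.

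Let $\gamma_1,\dots,\gamma_n$ be the scalar solutions of the equation \eqref{ode} on the segment $\{w'+sv:|s|\le2\}$ with $\gamma_j(0)=0$ and $\gamma_j^{(i)}(0)=\delta_{ij}$ for $1\le i\le n$. By uniqueness,
\[
G(w'+sv)=G(w')+B\gamma(s),
\]
where $\gamma=(\gamma_1,\dots,\gamma_n)$, and $B\colon\R^n\to\R^d$ is the injective map with columns $\partial_v^jG(w')$. The curves $\gamma$ are bounded in $C^\infty$, and by Abel's formula
\[
\det(\gamma',\dots,\gamma^{(n)})(s)=\exp\int_0^sa_{v,n}(w'+s'v)\,ds'\ge c .
\]
So Lemma \ref{uniform} applies to them; note that $p>p_m\ge\max\{n,2n-4\}$.

The translation by $tG(w')$ does not affect the norm in \eqref{LS}. By \eqref{sector} we have $|{}^t\!B\xi|\ge c_0\lambda/2$ on $\supp\hat g$. Hence, for every $x$, the function $y\mapsto g(x+By)$ on $\R^n$ has its Fourier transform supported in $\{|\eta|\ge c_0\lambda/2\}$. We apply Lemma \ref{uniform} on each coset of $B\R^n$ and integrate over the cosets. This proves \eqref{LS}.

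{\it Step 3: Conclusion.} Fix a smooth $\chi\ge0$, equal to $1$ for $|w|\le\eps_1$ and supported in $|w|\le2\eps_1$. By positivity it suffices to estimate $\sup_t|A_t^\chi g|$ for Schwartz functions $g$. We have
\[
\partial_tA_t^\chi g=-T\sum_iA_t^{b_i}(\partial_ig),\qquad b_i:=T^{-1}(e_i\cdot G)\chi ,
\]
and the $b_i$ are admissible in Step 2. Using \eqref{LS} and the inequality
\[
\sup_{1\le t\le2}|F(t)|^p\le\int_1^2|F|^p+p\int_1^2|F|^{p-1}|F'| ,
\]
we obtain, for $g$ as in \eqref{LS},
\begin{equation}\label{local}
\Bigl\|\sup_{1\le t\le2}|A_t^\chi g|\Bigr\|_p\le C\,T^{1/p}\lambda^{1/p-\sigma_1}\|g\|_p .
\end{equation}

Let $P_j$ be smooth Littlewood--Paley projections to the frequencies $|\xi|\sim2^j$. For $2^j\le t\le2^{j+1}$ write $g=P_{\le-j}g+\sum_{l\ge1}P_{l-j}g$. Since $p\ge2$, we have $\sum_j\|P_jg\|_p^p\le C\|g\|_p^p$. So \eqref{local} and scaling give
\[
\Bigl\|\sup_j\sup_{2^j\le t\le2^{j+1}}|A_t^\chi P_{l-j}g|\Bigr\|_p\le C\,T^{1/p}\,2^{l(1/p-\sigma_1)}\|g\|_p ,
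\]
and this is summable over $l\geq1$.

It remains to treat the low frequencies. Put $z:=G(0)$. Since $G-z$ is bounded,
\[
|A_t^\chi P_{\le-j}g(x)|\le C\sum_{i\ge0}2^{-i}\,\frac1{|B(0,2^it)|}\int_{B(x-tz,\,2^it)}|g| .
\]
Let $K$ be the convex hull of the balls $B(z,1)$ and $B(-z,1)$. Then $|K|\le CT$, and $B(x-tz,2^it)\subset x+2^itK$. Let $M_K$ be the Hardy--Littlewood maximal operator formed with the dilates of $K$. By H\"older's inequality, the sum above is at most
\[
C\,T^\theta\bigl(M_K(|g|^{1/\theta})(x)\bigr)^\theta .
\]
As $p\theta>1$, the operator $M_K$ is bounded on $L^{p\theta}$, with a constant independent of the symmetric convex body $K$. This completes the proof.
\end{proof}

\section{Sharpness of the conditions}\label{sharpness}

All our examples rely on the argument of Iosevich and Sawyer \cite{IS}, which we recall. Let $\ell$ be a non-zero linear form, let $1<p<\infty$, and put
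\[
F_p(s):=|s|^{-1/p}\big/\log(e+1/|s|) .
\]
The restriction $g$ of $F_p\circ\ell$ to a large ball lies in $L^p(\R^d)$. Let $x$ range over a bounded set of positive measure on which $t:=\ell(x)\in[1,2]$. Then $\ell(x-ty)=t(1-\ell(y))$. Approximating $g$ from below by test functions, we see that the $L^p$-boundedness of $M$ implies
\begin{equation}\label{nec}
\int_SF_p\bigl(1-\ell(y)\bigr)\,\psi(y)\,d\sigma(y)<\infty .
\end{equation}
Applied to the hyperplane $H=\{\ell=1\}$, this gives the lower bound $h\le p(x^0)$ in Corollary \ref{cor}.

To prove the last part of Theorem \ref{main}, let $x^0=0$ and
\[
S=\{(s,s^2,\dots,s^m,y):\ s\in\R,\ y\in\R^{k-1}\}.
\]
Assume $\psi(0)\ne0$, and take $s_0\ne0$ small. The polynomial $1-(1-s/s_0)^m$ has no constant term, so it is the restriction to $S$ of a linear form $\ell$. Then $1-\ell=(1-s/s_0)^m$ on $S$, and \eqref{nec} fails for $1<p\le m$. By interpolation with $L^\infty$, $M$ is then unbounded on $L^1$ as well. For $m=2$, the same example shows that the range in Corollary \ref{cor}\,(i) cannot be enlarged.

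Next, consider the graph of $1+u_1^l$, $l\ge3$, near $u=0$. Here $\Theta\sim|u_1|^{2-l}$, so Theorem \ref{crit} gives boundedness for $p>l$, while \eqref{nec} fails for $p\le l$. So the exponent $2+\tau$ in Theorem \ref{crit} cannot be lowered for hypersurfaces. The example also shows that no range depending only on the codimension can hold at transversal points.

Finally, analyticity cannot be replaced by finite type in Theorem \ref{main}. Let $b\in C^\infty(\R)$ vanish to infinite order at $0$, and equal non-zero constants $b_j$ on intervals $I_j$ tending to $0$. The graph of $b(u_1)+u_2^l$ passes through the origin of $\R^3$, and its order of contact with any tangent plane is at most $l$. For $u_1\in I_j$, the distance from the graph to the plane $\{x_3=b_j\}$ is $|u_2|^l$. Hence \eqref{nec} fails for $p\le l$ whenever $\psi(0)\neq0$.

\end{document}
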